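\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\mbf}{\mathbf{m}}
\newcommand{\nbf}{\mathbf{n}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
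\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Linearly many pyjama stripes are not enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11K60, 52C15}

\begin{document}
\begin{abstract}
Iosevich, Kolountzakis, and Matolcsi asked whether, for every $\eps>0$, the plane is covered by finitely many rotations of
\[ E(\eps)=\{z\in\CC:\lVert\re z\rVert\le\eps\}, \]
where $\lVert x\rVert=\operatorname{dist}(x,\Z)$. This is the Pyjama Problem. Manners showed that such coverings exist, but the known lower bounds on their size exceed the area bound $\frac1{2\eps}$ only by a constant factor. We use a prime-by-prime sieve to show that complex numbers of modulus one satisfy few short linear relations. We deduce that, for small $\eps$, every covering uses more than $\eps^{-1}(\log\log\eps^{-1})^{1/7}$ rotations. In particular, $O(\eps^{-1})$ rotations do not suffice.
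\end{abstract}
\maketitle

\section{Introduction}
The Pyjama Problem was raised in 2006 by Iosevich, Kolountzakis, and Matolcsi \cite{IKM}, in a study of coverings of the plane by rotated periodic sets. With $\norm{x}=\operatorname{dist}(x,\Z)$, the \emph{pyjama stripe} is
\[ E(\eps)=\{z\in\CC:\norm{\re z}\le\eps\}. \]
Let $N(\eps)$ be the least number of rotations of $E(\eps)$ about the origin that cover $\CC$. The original question was whether $N(\eps)$ is always finite. After partial results of Malikiosis, Matolcsi, and Ruzsa \cite{MMR}, Manners \cite{Manners} proved that it is. Estimating $N(\eps)$ is Problem~41 on Green's list \cite{Green}. Kravitz and Leng \cite{KL} obtained the upper bound $\exp\exp\exp(\eps^{-O(1)})$, and Li \cite{Li} recently obtained a quasipolynomial one.

Less is known from below. The stripe has density $2\eps$, so $N(\eps)\ge\frac12\eps^{-1}$, and Kravitz and Leng remarked that this seems difficult to improve. The best lower bound that we know of is Li's \cite{Li},
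\[ N(\eps)\ge\left(\frac\pi2+0.003+o(1)\right)\eps^{-1}. \]
This leaves open whether the area bound has the correct order of magnitude.

\begin{problem}\label{prob:linear}
Is $N(\eps)=O(\eps^{-1})$ as $\eps\to0$?
\end{problem}

The question can be read as a lonely runner problem in which time is complex. Call a complex number $u$ with $|u|=1$ a \emph{speed}, and place the runner with speed $u$ at $\re(uz)$ modulo $1$ at time $z\in\CC$. A point is uncovered exactly when it is a time at which every runner is more than $\eps$ away from $0$. In the classical problem, the integer speeds $1,2,\dots,\lceil\eps^{-1}\rceil$ admit no such time, by Dirichlet's theorem. Problem~\ref{prob:linear} asks whether some set of speeds on the unit circle is comparably efficient.

We show that the answer is no.

\begin{theorem}\label{thm:main}
For all sufficiently small $\eps>0$,
\[ N(\eps)>\eps^{-1}(\log\log\eps^{-1})^{1/7}. \]
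\end{theorem}

In fact, below this threshold the choice of rotations makes asymptotically no difference, even if the stripes may also be translated. Two speeds $u,u'$ are \emph{parallel} if $u'=\pm u$.

\begin{theorem}\label{thm:density}
Let $n\le\eps^{-1}(\log\log\eps^{-1})^{1/7}$, let $u_1,\dots,u_n$ be pairwise non-parallel speeds, and let $b_1,\dots,b_n\in\R$. Then the set
\[ \{z\in\CC:\norm{\re(u_jz)-b_j}>\eps\text{ for all }j=1,\dots,n\} \]
has density $(1+o(1))\exp(-2n\eps)$ as $\eps\to0$, uniformly in $n$, the $u_j$, and the $b_j$.
\end{theorem}

Our method has a parallel in the proof of the Lonely Runner Conjecture for up to thirteen runners by Sungkawichai and Trakulthongchai \cite{ST}, which builds on work of Rosenfeld \cite{Rosenfeld} and Trakulthongchai \cite{Trak}. There one examines the speeds one prime at a time. A sieve shows that either they are well behaved (\emph{proper}) at $p$ or $p$ divides their product, and an upper bound on that product limits how often the second alternative can occur. Our sieve has a similar structure, with the covolume of a lattice in place of the product of the speeds. In \cite{ST} the dichotomy is verified by computer for each prime. For us it holds at every prime, because $\bar u=u^{-1}$. This leads to the following arithmetic statement.

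\begin{proposition}\label{prop:rare}
Let $k$ be sufficiently large, let $U$ be a set of $k$ pairwise non-parallel speeds, and put $\eta=\frac15(\log\log k)^{-3/10}$. If $1\le r\le(\log\log k)^{3/20}$ and $\Lambda\ge1$, then at most
\[ \Lambda k^{r-1-\eta} \]
ordered $r$-tuples of distinct elements of $U$ satisfy a non-trivial linear relation with integer coefficients of absolute value at most $\Lambda$.
\end{proposition}

The principle that runners with no short relations are very lonely is not new; see Czerwi\'nski \cite{Cz} and, for a related result, Beck and Everett \cite{BE}. The difficulty here is that the speeds are arbitrary and the relevant coefficients are as large as the number of speeds.

Section~\ref{sec:strategy} reduces the theorems to a count of relations. Section~\ref{sec:sieve} develops the sieve, and Section~\ref{sec:rare} uses it to prove Proposition~\ref{prop:rare}. In Section~\ref{sec:mult} we account for tuples with many relations. The theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclude} discusses the limits of the method.

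Vectors are written in boldface, and $\mbf\cdot\ubf=\sum_j m_ju_j$. The \emph{height} of a real vector $\mbf$ is $|\mbf|=\max_j|m_j|$. The number of positive divisors of $a$ is $\tau(a)$, and logarithms are natural. Densities and means on $\CC$ are limits over large discs centred at the origin.

\section{Proof strategy}\label{sec:strategy}

Given speeds $u_1,\dots,u_n$ and real numbers $b_1,\dots,b_n$, write
\[ E_j=\{z\in\CC:\norm{\re(u_jz)-b_j}\le\eps\}. \]
We will show that small collections of these sets are nearly independent on average, and then apply truncated inclusion--exclusion. The obstruction to independence is the following.

\begin{definition}
A \emph{relation} of $\ubf\in\CC^r$ is a vector $\mbf\in\Z^r$ with $\mbf\cdot\ubf=0$. We write $\rho(\ubf;H)$ for the number of relations of $\ubf$ of height at most $H$, including $\mathbf 0$.
\end{definition}

The mean of $z\mapsto\exp(2\pi i\re(xz))$ is $1$ if $x=0$ and $0$ otherwise. By Weyl's criterion, $(\re(u_jz))_{j\le n}$ is therefore equidistributed in the closed subgroup of $(\R/\Z)^n$ annihilated by the relations of $(u_1,\dots,u_n)$. Each coordinate is uniformly distributed on this subgroup, so every Boolean combination of the $E_j$ has a density.

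\begin{lemma}\label{lem:moment}
Let $0<\eps<\frac12$, let $H\ge\eps^{-1}$, and let $\ubf=(u_1,\dots,u_r)$ be a tuple of speeds. Then
\[ \bigl|\dens(E_1\cap\dots\cap E_r)-(2\eps)^r\bigr|\le(r+1)(3\eps)^r\left(\frac1{\eps H}+\rho(\ubf;H)-1\right). \]
\end{lemma}
\begin{proof}
Let $\chi_j$ be the indicator function of the arc $[b_j-\eps,b_j+\eps]$ in $\R/\Z$, and put $\beta=1/(\lfloor H\rfloor+1)\le\eps$. Selberg's construction \cite[Chapter 1]{Montgomery} gives real trigonometric polynomials $\psi_j^-\le\chi_j\le\psi_j^+$ of degree at most $H$, where $\psi_j^\pm$ has mean $2\eps\pm\beta$. Regard the functions with index $j$ as functions of the $j$th coordinate of $(\R/\Z)^r$. Telescoping gives
\[ \prod_j\psi_j^+-\sum_j(\psi_j^+-\psi_j^-)\prod_{j'\ne j}\psi_{j'}^+\ \le\ \prod_j\chi_j\ \le\ \prod_j\psi_j^+. \]
The functions $\psi_j^+$ and $\psi_j^+-\psi_j^-$ are non-negative with mean at most $3\eps$, so their Fourier coefficients have modulus at most $3\eps$. Hence the coefficients of both outer expressions have modulus at most $(r+1)(3\eps)^r$. Their constant terms differ from $(2\eps)^r$ by at most $2r\beta(3\eps)^{r-1}\le r(3\eps)^r/(\eps H)$. Now substitute $(\re(u_jz))_j$ and take the mean over $z$. The only frequencies that survive are the relations of $\ubf$ of height at most $H$.
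\end{proof}

From now on, $k$ is a sufficiently large integer and $U$ is a set of $k$ pairwise non-parallel speeds. An \emph{$r$-tuple} means an ordered tuple of $r$ distinct elements of $U$. Asymptotic notation refers to $k\to\infty$ and is uniform in everything else. We fix the parameters
\[ \ell=\log\log k,\qquad R=\lfloor\ell^{3/20}\rfloor,\qquad \eta=\tfrac15\ell^{-3/10},\qquad \gamma=\ell^{-12/25},\qquad G=k^\gamma. \]
Here $R$ is the greatest length of a tuple, $k^\eta$ is what we gain, and powers of $G$ are what we can afford to lose. Comparing exponents shows that
\begin{equation}\label{eq:params}
G^R=k^{o(\eta)},\qquad k^{R^2/\ell}=G^{o(1)},\qquad \exp\bigl((\log k)^{2/3}\bigr)=G^{o(1)},\qquad 4^R\le(\log k)^{1/10}.
\end{equation}
The divisor bound $\max_{a\le x}\log\tau(a)=O(\log x/\log\log x)$ \cite[Theorem 317]{HW}, together with $\gamma^2\ell\to\infty$, gives
\begin{equation}\label{eq:divisor}
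\max_{a\le k^{10/\gamma}}\tau(a)\le G\qquad\text{and}\qquad\max_{a\le k^2}\tau(a)^{6R^2}=G^{o(1)}.
\end{equation}

Let $Q_r(\Lambda)$ be the number of $r$-tuples with a non-zero relation of height at most $\Lambda$, and let
\[ X_r(H)=\sum_{r\text{-tuples }\ubf}\bigl(\rho(\ubf;H)-1\bigr). \]
Both vanish for $r\le2$, because no two elements of $U$ are parallel. Proposition~\ref{prop:rare} bounds $Q_r$, and Lemma~\ref{lem:moment} calls for the following bound on $X_r$.

\begin{proposition}\label{prop:count}
For $1\le r\le R$, we have $X_r(kG)\le k^{r-\eta/3}$.
\end{proposition}

Before we can work at a prime, we need the speeds to be algebraic.

\begin{lemma}\label{lem:algebraic}
It suffices to prove Propositions \ref{prop:rare} and \ref{prop:count} when the elements of $U$ are algebraic.
\end{lemma}
\begin{proof}
List $U$ as a vector in $\CC^k$ and choose finitely many generators for its group of relations. Consider the vectors in $\CC^k=\R^{2k}$ that satisfy these relations and whose coordinates are pairwise non-parallel speeds. They form a non-empty semialgebraic set defined over $\Q$. By the Tarski--Seidenberg transfer principle, this set has a point whose real coordinates are algebraic. Passing to that point preserves every relation, so neither $Q_r$ nor $X_r$ decreases.
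\end{proof}

\section{Sieving by primes}\label{sec:sieve}

In Sections \ref{sec:sieve}--\ref{sec:mult} we assume that $U$ lies in a finite Galois extension $K\subset\CC$ of $\Q$. A \emph{valuation above $p$} is the valuation $v$ attached to a prime ideal of $K$ dividing $p$, scaled so that $v(p)=1$. The group $\Gal(K/\Q)$ permutes the valuations above $p$ transitively. On a subfield of degree $D$ they have at most $D$ distinct restrictions, each with value group $\frac1j\Z$ for some positive integer $j\le D$.

For non-zero fractional ideals $\fa,\fb$ of $K$, let $d(\fa,\fb)$ be the least positive integer $d$ such that
\[ |v(\fa)-v(\fb)|\le v(d)\quad\text{for every valuation }v. \]
Every positive integer with this property is a multiple of $d(\fa,\fb)$. The function $d$ is symmetric and satisfies the triangle inequality
\begin{equation}\label{eq:triangle}
d(\fa,\fc)\mid d(\fa,\fb)\,d(\fb,\fc).
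\end{equation}
As an argument of $d$, a speed stands for the ideal it generates. For example, if $\xi$ is a Gaussian prime whose norm is an odd prime $p$, then $d(\xi/\bar\xi,1)=p$.

\begin{definition}\label{def:family}
Let $1\le t\le R$ and $\wbf\in U^t$. A \emph{family over $\wbf$} is a set $Y\subseteq U$ in which each $y$ is equipped with $q_y\in\Z$ and $\mbf_y\in\Z^t$ satisfying
\[ q_yy=\mbf_y\cdot\wbf,\qquad 1\le q_y\le k^2,\qquad|\mbf_y|\le k^2. \]
Let $L(Y)$ be the lattice generated by the vectors $\mbf_y$, and call its rank $s$ the \emph{rank} of $Y$. A non-empty family $Y$ is
\begin{itemize}
\item \emph{$p$-proper} if $v(q_yq_{y'}\,y/y')\ge0$ for all $y,y'\in Y$ and all $v$ above $p$;
\item \emph{rigid} if it has $2s-1$ elements, any $s$ of which have linearly independent vectors $\mbf_y$.
\end{itemize}
\end{definition}

Subsets of a family are families. Since $|y|=1$, complex conjugation supplies a second equation
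\begin{equation}\label{eq:conj}
q_yy^{-1}=\mbf_y\cdot\overline{\wbf},
\end{equation}
and the coordinates $\overline{w_j}=w_j^{-1}$ also lie in $K$. The outcome of the sieve is the following proposition.

\begin{proposition}\label{prop:classes}
Every family can be partitioned into at most $G$ classes such that each class $C$ has a fractional ideal $\fc$, called its \emph{centre}, with these properties:
\begin{itemize}
\item $d(y,\fc)$ divides $q_y$ for every $y\in C$;
\item the integers $d(y,\fc)$, for $y\in C$, are distinct.
\end{itemize}
\end{proposition}

If all the $q_y$ are equal to $q$, then each class has at most $\tau(q)\le G$ elements. This gives the following consequence.

\begin{corollary}\label{cor:circle}
Let $t\le R$, $\wbf\in U^t$, and let $q$ be an integer with $1\le|q|\le k^2$. At most $G^2$ elements $y\in U$ satisfy $qy=\mbf\cdot\wbf$ for some $\mbf\in\Z^t$ of height at most $k^2$.
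\end{corollary}

\begin{remark}
For bounded $t$, Corollary~\ref{cor:circle} also follows from Chang's divisor bound for generalized arithmetic progressions \cite{Chang}, which likewise passes to number fields. On its own it gives only $Q_r(\Lambda)\le\Lambda k^{r-1+o(1)}$, which just fails to be useful. Our saving comes from the centres, which allow different values of $q_y$ to be compared.
\end{remark}

\subsection{Splitting at a prime}
We begin with the dichotomy between properness and divisibility.

\begin{lemma}\label{lem:split}
If a non-empty family $Y$ is not $p$-proper, then it can be partitioned into non-empty sets $Y_1,Y_2$ such that each $L(Y_j)$ lies in a subgroup of $L(Y)$ whose index is finite and divisible by $p$.
\end{lemma}
\begin{proof}
Write $L=L(Y)$. There is a valuation $v$ above $p$ for which
\[ \alpha=\min_{y\in Y}v(q_yy)\qquad\text{and}\qquad\beta=\min_{y\in Y}v(q_yy^{-1}) \]
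satisfy $\alpha+\beta<0$. By Definition~\ref{def:family} and \eqref{eq:conj}, these are the minima of $v(\mbf\cdot\wbf)$ and $v(\mbf\cdot\overline{\wbf})$ over $\mbf\in L$. Thus
\[ L_1=\{\mbf\in L:v(\mbf\cdot\wbf)>\alpha\}\qquad\text{and}\qquad L_2=\{\mbf\in L:v(\mbf\cdot\overline{\wbf})>\beta\} \]
are proper subgroups of $L$ containing $pL$, so their indices are finite and divisible by $p$. For $y\in Y$,
\[ v(\mbf_y\cdot\wbf)+v(\mbf_y\cdot\overline{\wbf})=2v(q_y)\ge0>\alpha+\beta, \]
so $\mbf_y\in L_1\cup L_2$. Take $Y_1=\{y:\mbf_y\in L_1\}$ and $Y_2=Y\setminus Y_1$. Neither is all of $Y$, since the $\mbf_y$ generate $L$.
\end{proof}

As in \cite[Section 2]{ST}, a bound on the product of the primes now limits how often this can happen. Put $p_0=(\log k)^{1/2}$.

\begin{lemma}\label{lem:sieve}
Every non-empty family can be partitioned into at most $G^{o(1)}$ families, each of which is rigid and $p$-proper for all primes $p>p_0$.
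\end{lemma}
\begin{proof}
Suppose first that $Y$ has rank $s$ and is not rigid. Then $s\ge2$. Choose a maximal subset $Y_0$ in which any $s$ or fewer elements have independent vectors. We have $s\le|Y_0|\le2s-2$, and by maximality every $\mbf_y$ is in the span of the vectors of some $s-1$ elements of $Y_0$. Hence $Y$ splits into at most $4^R$ families of smaller rank.

Starting from the given family, apply this splitting to any part that is not rigid, and apply Lemma~\ref{lem:split} to any rigid part that fails to be $p$-proper for some $p>p_0$. The parts shrink, so the process ends. It produces a rooted tree whose leaves have the required properties.

Follow a path from the root to a leaf. The rank falls at most $R$ times. At every other step, the covolume of the lattice in its real span is multiplied by a positive multiple of some prime $p>p_0$. A non-zero lattice in $\Z^t$ generated by vectors of height at most $k^2$ has covolume between $1$ and $(\sqrt R\,k^2)^R\le k^{3R}$. Therefore the primes used at any one rank, counted with multiplicity, satisfy
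\[ \prod p\le k^{3R}, \]
and there are at most $3R\log k/\log p_0=6R\log k/\ell$ of them. The product of the numbers of children along the path is thus at most
\[ 4^{R^2}\cdot2^{6R^2\log k/\ell}=G^{o(1)}, \]
by \eqref{eq:params}. A descent through uniformly random children reaches each leaf with probability at least the reciprocal of this quantity, which therefore bounds the number of leaves.
\end{proof}

\subsection{Rigid families}
The sieve says nothing about small primes or archimedean absolute values. There crude bounds are enough, and rigidity provides them.

\begin{lemma}\label{lem:rigid}
Let $Y$ be a rigid family of rank $s$. There are $y_1\in Y$, a field $F\subseteq K$ of degree at most $4^R$, a linear form $f_0$ in $s$ variables over $F$, and points $\xbf_y\in\Q^s$ such that $y/y_1=f_0(\xbf_y)$ for all $y\in Y$. Moreover,
\[ |v(y/y_1)|\le(\log k)^2\qquad\text{and}\qquad\bigl|\log|\sigma(y/y_1)|\bigr|\le(\log k)^2 \]
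for all $y\in Y$, all valuations $v$, and all $\sigma\in\Gal(K/\Q)$.
\end{lemma}
\begin{proof}
Put $H=k^2$. Choose $s$ coordinates such that projection onto them is injective on the span of $L(Y)$, and let $\nbf_y\in\Z^s$ be the projection of $\mbf_y$. Let $y_1,\dots,y_{2s-1}$ be the elements given by rigidity, and abbreviate their data to $q_j$ and $\nbf_j$. By Definition~\ref{def:family} and \eqref{eq:conj}, there are linear forms $f_0,g_0$ over $K$ with
\[ f_0(\nbf_y)=q_y\,y/y_1,\qquad g_0(\nbf_y)=q_y\,y_1/y\qquad(y\in Y). \]
Let $\xbf_y=\nbf_y/q_y$, and let $F$ be the field generated by the coefficients of $f_0$.

Consider the variety $Z\subseteq\CC^{2s}$ of pairs $(f,g)$ of linear forms satisfying
\[ f(\nbf_1)=q_1,\qquad f(\nbf_j)g(\nbf_j)=q_j^2\quad(1\le j\le2s-1). \]
It contains every Galois conjugate of $(f_0,g_0)$. Take $(f,g)\in Z$, and write $|f|$ for the largest modulus of a coefficient of $f$. By Cramer's rule, any $s$ of the indices include a $j$ with $|f(\nbf_j)|\ge|f|/(s!H^{s-1})$. So this inequality fails for at most $s-1$ indices, and the same is true for $g$. Some index satisfies both inequalities, whence
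\begin{equation}\label{eq:fg}
|f|\,|g|\le(s!H^s)^2.
\end{equation}
Also $f(\nbf_1)=g(\nbf_1)=q_1\ge1$, so $|f|,|g|\ge1/(sH)$. It follows that $Z$ is bounded, and a bounded complex affine variety is finite. B\'ezout's inequality gives $|Z|\le2^{2s-1}$. Thus $f_0$ has at most $4^R$ conjugates, and $[F:\Q]\le4^R$.

For $y,y'\in Y$ we have $q_yq_{y'}\,y/y'=f_0(\nbf_y)g_0(\nbf_{y'})$. Applying \eqref{eq:fg} to the conjugates of $(f_0,g_0)$ gives $|\sigma(y/y')|\le(sH)^2(s!H^s)^2$. As $y$ and $y'$ may be exchanged, the archimedean bound follows.

Finally, let $\Delta$ be the absolute value of the product of all determinants formed from $s$ of the vectors $\nbf_1,\dots,\nbf_{2s-1}$. Then $1\le\Delta\le(s!H^s)^{4^s}$. Write $v(f)$ for the least valuation of a coefficient of $f$. Cramer's rule now shows that $v(f_0(\nbf_j))\le v(f_0)+v(\Delta)$ for all but at most $s-1$ indices, and likewise for $g_0$. An index satisfying both inequalities yields
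\[ 0\le v(q_j^2)\le v(f_0)+v(g_0)+2v(\Delta). \]
Hence $v(q_yq_{y'}\,y/y')\ge-2v(\Delta)$ for all $y,y'\in Y$. By symmetry and \eqref{eq:params},
\[ |v(y/y')|\le v(\Delta^2q_yq_{y'})\le\log_2(\Delta^2H^2)\le(\log k)^2.\qedhere \]
\end{proof}

The degree of $F$ may be exponential in $R$, so we cannot afford to treat the valuations above a large prime independently. The next lemma shows that $s$ of them determine the rest.

\begin{lemma}\label{lem:pattern}
Let $v$ be a valuation, let $f_1,\dots,f_D$ be linear forms on $K^s$, and let $V_1,\dots,V_D\subset\Q$ each have at most $M$ elements. As $\xbf$ ranges over the points of $K^s$ with $v(f_j(\xbf))\in V_j$ for all $j$, the vector $(v(f_j(\xbf)))_{j\le D}$ takes at most $(DM)^s$ values.
\end{lemma}
\begin{proof}
For such a point $\xbf$, the forms $f_j/f_j(\xbf)$ generate a free module of rank at most $s$ over the valuation ring of $v$. By Nakayama's lemma, it is generated by those with $j$ in some set $J$ of at most $s$ indices. Record the pairs $(j,v(f_j(\xbf)))$ for $j\in J$ as a list of length $s$, with repetitions if needed. There are at most $(DM)^s$ possible records.

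Suppose that $\xbf$ and $\xbf'$ have the same record. The generators $f_j/f_j(\xbf)$ with $j\in J$ take $v$-integral values at $\xbf'$, and hence so does every form in the module. Thus $v(f_j(\xbf'))\ge v(f_j(\xbf))$ for all $j\le D$. By symmetry, equality holds.
\end{proof}

\subsection{Choosing the centres}
\begin{proof}[Proof of Proposition \ref{prop:classes}]
By Lemma~\ref{lem:sieve}, it is enough to partition into $G^{o(1)}$ classes a family $Y$ that is rigid and $p$-proper for every $p>p_0$. Take $y_1$, $F$, $f_0$, and $\xbf_y$ from Lemma~\ref{lem:rigid}, and let $D=[F:\Q]$.

Group the elements $y$ according to the values of $v(y/y_1)$ for all $v$ above primes $p\le p_0$, and of $\lfloor\log|\sigma(y/y_1)|\rfloor$ for all $\sigma$. These are at most $D(p_0+1)$ distinct functions of $y$, each taking at most $(\log k)^3$ values. By \eqref{eq:params}, there are at most $\exp((\log k)^{2/3})=G^{o(1)}$ groups.

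Fix a group $Y'$ and define its centre $\fc$ as follows. Above $p\le p_0$, let $v(\fc)$ be the common value of $v(y)$ on $Y'$. Above $p>p_0$, let
\[ v(\fc)=\min_{y'\in Y'}v(q_{y'}y'). \]
In the second case, each $y\in Y'$ satisfies $v(y)-v(\fc)\ge-v(q_y)$ by definition, and $v(\fc)+v(q_y)-v(y)\ge0$ by $p$-properness. Thus $|v(y)-v(\fc)|\le v(q_y)$ for every $v$, which says that $d(y,\fc)\mid q_y$.

We next bound the number of $y\in Y'$ with a given value $d(y,\fc)=e\le k^2$. If $p\nmid e$, then $v(y)=v(\fc)$ for all $v$ above $p$. Suppose instead that $p^a$ exactly divides $e$, with $a\ge1$. Fix one $v$ above $p$, and let $f_1,\dots,f_D$ be the conjugates of $f_0$. The valuations of $y$ above $p$ are determined by the numbers $v(f_j(\xbf_y))$. Each of these is confined to a fixed interval of length $2a$, and so has at most $2aD+1$ possible values. By Lemma~\ref{lem:pattern} and $D\le4^R$, the valuations of $y$ above $p$ can be chosen in at most
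\[ \bigl(D(2aD+1)\bigr)^R\le\bigl(2^{4R+1}(a+1)\bigr)^R\le(a+1)^{6R^2} \]
ways. Hence there are at most $\tau(e)^{6R^2}$ possibilities for the ideal generated by $y$.

If $y,y'\in Y'$ generate the same ideal, then $y/y'$ is an algebraic integer of $F$ whose conjugates all have modulus less than $3$. Distinct integers of this kind are incongruent modulo $6$, since otherwise one sixth of their difference would be a non-zero algebraic integer with norm of modulus less than $1$. So each ideal arises from at most $6^D$ elements of $Y'$.

Each value of $d(y,\fc)$ is therefore taken at most $6^D\max_{e\le k^2}\tau(e)^{6R^2}=G^{o(1)}$ times on $Y'$, by \eqref{eq:params} and \eqref{eq:divisor}. We can split $Y'$ into that many classes, all with centre $\fc$, so that $d(y,\fc)$ is injective on each.
\end{proof}

\section{Rarity of short relations}\label{sec:rare}

Suppose that $m_1u_1+\dots+m_ru_r=0$. Proposition~\ref{prop:classes} attaches to $u_j$ a divisor $d(u_j,\fc)$ of $m_j$, where the centre $\fc$ depends on the rest of the tuple. We will show that this divisor is usually large and usually lies on a short list depending on $u_j$ alone. Then $u_j$ nearly determines $m_j$, which leaves little room for relations.

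The lists come from the next lemma. Its idea is that, if both ends of every edge offered many lengths, a short walk could reach more than $k$ speeds.

\begin{lemma}\label{lem:walk}
Let $1\le\Lambda\le k^2$, and let $A,B>0$ satisfy $AB\ge4G^4\Lambda$. Consider a bipartite graph with at least one edge, whose left vertices are the elements of $U$ and whose right vertices are labelled by fractional ideals. Give the edge from $y$ to a vertex labelled $\fc$ the \emph{length} $d(y,\fc)$, and assume that all lengths are at most $\Lambda$. Then either some non-isolated left vertex meets fewer than $A$ distinct lengths, or some non-isolated right vertex meets fewer than $B$ distinct lengths.
\end{lemma}
\begin{proof}
Suppose not. Fix a non-isolated left vertex $y_0$, and put $T=\lceil1/\gamma\rceil$. For $0\le t\le2T$, let $W_t$ be the set of values of $d(y_0,x)$, where $x$ is the end of a walk with $t$ steps from $y_0$. By \eqref{eq:triangle}, these values are at most $\Lambda^t$. Every integer whose divisors we count below is at most $\Lambda^{2T+1}\le k^{10/\gamma}$, so it has at most $G$ divisors by \eqref{eq:divisor}.

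Let $t<2T$ be even. For each $a\in W_t$, choose an end vertex $x$ with $d(y_0,x)=a$. Put $M=2G\Lambda/A$. At most $\tau(a)\Lambda/M\le A/2$ positive integers $e\le\Lambda$ have $\gcd(e,a)>M$. Hence at least $A/2$ distinct lengths $e$ at $x$ satisfy
\[ g:=\gcd(e,a)\le M. \]
For each of them, follow an edge of length $e$ to a vertex $x'$, and put $a'=d(y_0,x')\in W_{t+1}$.

The map $(a,e)\mapsto(a',g)$ is at most $G^2$-to-one. Indeed, \eqref{eq:triangle} gives $e\mid aa'$, so $e/g$ divides $a'$, leaving at most $G$ choices for $e$. It also gives $a\mid a'e$, leaving at most $G$ choices for $a$. Therefore $|W_t|\,A/2\le G^2M\,|W_{t+1}|$, that is,
\[ |W_{t+1}|\ge\frac{A^2}{4G^3\Lambda}\,|W_t|. \]
For odd $t$, the same argument applies with $B$ in place of $A$. Two steps thus multiply the size by at least $(AB)^2/(16G^6\Lambda^2)\ge G^2$, and $|W_{2T}|\ge G^{2T}\ge k^2$. This is impossible, because a walk with $2T$ steps ends at one of only $k$ vertices.
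\end{proof}

\begin{proposition}\label{prop:full}
Let $3\le r\le R$ and $1\le\Lambda\le k^2$. At most $G^6k^{r-1}\Lambda^{1-1/(2R)}$ of the $r$-tuples have a relation of height at most $\Lambda$ with no zero coordinate.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the set of these tuples, and fix one such relation $\mbf(\ubf)$ for each $\ubf\in\mathcal P$. Put
\[ A=\Lambda^{1/(2R)}\qquad\text{and}\qquad B=4G^4\Lambda/A. \]

Fix a position $j$. For an $(r-1)$-tuple $\wbf$, consider the speeds $y$ whose insertion into $\wbf$ at position $j$ gives a tuple $\ubf\in\mathcal P$. The relations $\mbf(\ubf)$ make these speeds a family over $\wbf$, with $q_y=|m_j(\ubf)|$. Apply Proposition~\ref{prop:classes} for every $\wbf$. This gives at most $Gk^{r-1}$ classes, where classes arising from different $\wbf$ count as different.

Form a bipartite graph by joining each class, labelled by its centre, to its elements. The edges correspond bijectively to the tuples in $\mathcal P$. The edge of $\ubf$ has left end $u_j$, and its length $e_j(\ubf)$ divides $m_j(\ubf)$. The edges at any one class have distinct lengths.

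By Lemma~\ref{lem:walk}, we can remove all the edges by repeating two operations:
\begin{itemize}
\item remove the remaining edges at a class that has fewer than $B$ of them;
\item remove the remaining edges at a speed $y$ where they have fewer than $A$ distinct lengths, and call this set of lengths $\mathcal L_j(y)$.
\end{itemize}
Each vertex is treated at most once. Let $\mathcal L_j(y)$ be empty if $y$ is never treated. The first operation removes at most $BGk^{r-1}$ edges in all. Also, at most $BGk^{r-1}$ edges have length at most $B$, since the lengths at each class are distinct.

Doing this for every $j$, we find that all but at most $2rBGk^{r-1}$ tuples $\ubf\in\mathcal P$ satisfy
\[ e_j(\ubf)\in\mathcal L_j(u_j)\quad\text{and}\quad e_j(\ubf)>B\qquad\text{for all }j. \]
For such a tuple, $m_j(\ubf)$ is a non-zero multiple of $e_j(\ubf)$ in $[-\Lambda,\Lambda]$. Given $u_j$, it therefore has at most $2A\Lambda/B\le A^2$ possible values. The pairs $(u_j,m_j(\ubf))$ with $j<r$ determine the non-zero number $m_r(\ubf)u_r$, and hence $u_r$, as no two elements of $U$ are parallel. Since $A^{2(r-1)}\le\Lambda/A$, we obtain
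\[ |\mathcal P|\le2rBGk^{r-1}+(kA^2)^{r-1}\le(8RG^5+1)\,k^{r-1}\frac\Lambda A\le G^6k^{r-1}\frac{\Lambda}{A}.\qedhere \]
\end{proof}

This saves nothing when $\Lambda$ is very small, but that range is elementary.

\begin{proof}[Proof of Proposition \ref{prop:rare}]
We may assume that $r\ge3$ and $\Lambda\le k^2$, as the claim is otherwise trivial.

Suppose that $\Lambda\ge k^{1/(2R)}$. Summing Proposition~\ref{prop:full} over the possible supports of a relation gives
\[ Q_r(\Lambda)\le2^RG^6k^{r-1}\Lambda^{1-1/(2R)}\le G^7\Lambda k^{r-1-1/(4R^2)}. \]
This is at most $\Lambda k^{r-1-\eta}$, because $1/(4R^2)\ge\frac54\eta$ and $G=k^{o(\eta)}$.

Now suppose that $\Lambda<k^{1/(2R)}$, and fix a non-zero $\mbf$ of height at most $\Lambda$ that is a relation of some $r$-tuple. Choose $a\ne b$ with $m_am_b\ne0$. The entries other than $u_a,u_b$ determine $x=m_au_a+m_bu_b$, which is non-zero since $u_a$ and $u_b$ are not parallel. Then $m_au_a$ lies on the circle of radius $|m_a|$ about $0$ and on the circle of radius $|m_b|$ about $x$. These meet in at most two points, so $\mbf$ is a relation of at most $2k^{r-2}$ tuples. Hence
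\[ Q_r(\Lambda)\le2(3\Lambda)^Rk^{r-2}\le2\cdot3^Rk^{r-3/2}\le\Lambda k^{r-1-\eta}.\qedhere \]
\end{proof}

\section{Counting with multiplicity}\label{sec:mult}

To pass from $Q_r$ to $X_r$, we must rule out a large contribution from a few tuples with many relations. We use the fact that a lattice of rank at least two grows at least quadratically, whereas the count supplied by Corollary~\ref{cor:circle} grows linearly.

\begin{lemma}\label{lem:growth}
If $\ubf$ has two linearly independent relations of height at most $H$, and $H'\ge4H$, then
\[ \rho(\ubf;H')\ge\left(\frac{H'}{8H}\right)^2\rho(\ubf;H). \]
\end{lemma}
\begin{proof}
Work in the real plane spanned by the two relations, with height as the norm. Every point of this plane is within $H$ of a relation. In the ball of radius $H'/2$ about the origin, choose a maximal set of points at mutual distances greater than $4H$. The balls of radius $4H$ about these points cover the large ball, so there are at least $(H'/8H)^2$ points. Move each to a relation within distance $H$. The resulting relations are more than $2H$ apart. Adding to them the $\rho(\ubf;H)$ relations of height at most $H$ gives distinct relations of height at most $H'/2+2H\le H'$.
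\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
We claim that, for $3\le r\le R$ and $k\le H\le kG^2$,
\begin{equation}\label{eq:recursion}
X_r(H)\le3G^4k\,X_{r-1}(2H)+G^7k^{r-\eta/2}.
\end{equation}
Put $H'=k^{1+\eta/2}$, so that $4H\le H'\le k^2$. Write each $r$-tuple as $\ubf=(\wbf,y)$. A tuple that contributes to $X_r(H)$ belongs to one of three cases.

\emph{Case 1: $\wbf$ has a non-zero relation of height at most $2H'$.} Two relations of $\ubf$ with the same last coordinate differ by a relation of $\wbf$. So each value of the last coordinate occurs in at most $\rho(\wbf;2H)$ relations of height at most $H$. For fixed $\wbf$, Corollary~\ref{cor:circle} shows that each non-zero value occurs for at most $G^2$ choices of $y$. Hence
\[ \sum_y\rho((\wbf,y);H)\le(k+2HG^2)\,\rho(\wbf;2H)\le3G^4k\,\rho(\wbf;2H). \]
By Proposition~\ref{prop:rare}, this case contributes at most
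\[ 3G^4k\bigl(X_{r-1}(2H)+Q_{r-1}(2H')\bigr)\le3G^4k\,X_{r-1}(2H)+6G^4k^{r-\eta/2}. \]

\emph{Case 2: $\wbf$ has no such relation, and $\ubf$ has two independent relations of height at most $H$.} Now the relations of $\ubf$ of height at most $H'$ have distinct last coordinates. For fixed $\wbf$, summing over the $y$ in this case and using Corollary~\ref{cor:circle} gives
\[ \sum_y\rho((\wbf,y);H')\le2\sum_y\bigl(\rho((\wbf,y);H')-1\bigr)\le4H'G^2. \]
By Lemma~\ref{lem:growth}, this case contributes at most $256\,G^2k^{r-1}H^2/H'\le256\,G^6k^{r-\eta/2}$.

\emph{Case 3: the relations of $\ubf$ of height at most $H$ span a line.} If the shortest non-zero one has height in $(\Lambda/2,\Lambda]$, then $\rho(\ubf;H)-1\le4H/\Lambda$. Let $\Lambda$ run over the powers of two in $[1,2H]$. By Proposition~\ref{prop:rare}, this case contributes at most
\[ \sum_\Lambda\frac{4H}{\Lambda}\,Q_r(\Lambda)\le G^3k^{r-\eta}. \]

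Adding the three contributions proves \eqref{eq:recursion}. We iterate it from $H=kG$ down to $X_2=0$, which is allowed because $2^R\le G$. By \eqref{eq:params}, the result is
\[ X_r(kG)\le R(3G^4)^RG^7k^{r-\eta/2}\le k^{r-\eta/3}.\qedhere \]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:density}}\label{sec:proof}

Let $n$, $u_j$, and $b_j$ be as in Theorem~\ref{thm:density}, with $\eps$ small. Put $k=\lfloor\eps^{-1}\log\eps^{-1}\rfloor$, and extend $\{u_1,\dots,u_n\}$ to a set $U$ of $k$ pairwise non-parallel speeds. Then $1\le\eps k\le\log k$, and
\[ \lambda:=2n\eps\le2\ell^{1/7}=o(R). \]
Let $S_r$ be the sum of $\dens\bigl(\bigcap_{j\in J}E_j\bigr)$ over all $J\subseteq\{1,\dots,n\}$ of size $r$, with $S_0=1$. Lemma~\ref{lem:moment} with $H=kG$ and Proposition~\ref{prop:count} give, for $r\le R$,
\begin{equation}\label{eq:moments}
\left|S_r-\binom nr(2\eps)^r\right|\le(R+1)(3\eps k)^R\left(G^{-1}+k^{-\eta/3}\right)\le G^{-1/2}.
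\end{equation}
The last step uses $(3\log k)^R=G^{o(1)}$ and $G=k^{o(\eta)}$.

Let $\delta$ be the density of the set of points in none of the $E_j$. By the Bonferroni inequalities, $\delta$ differs from $\sum_{r<R}(-1)^rS_r$ by at most $S_R$. The same inequalities for $n$ independent events show that $(1-2\eps)^n$ differs from $\sum_{r<R}(-1)^r\binom nr(2\eps)^r$ by at most $\binom nR(2\eps)^R\le\lambda^R/R!$. Combining these with \eqref{eq:moments}, we get
\[ |\delta-(1-2\eps)^n|\le\frac{2\lambda^R}{R!}+(R+1)G^{-1/2}. \]
Since $\lambda=o(R)$ and $\lambda^R/R!\le(3\lambda/R)^R$, the right-hand side is $o(\exp(-\lambda))$. Also $n\eps^2\to0$, so $(1-2\eps)^n=(1+o(1))\exp(-\lambda)$. This proves Theorem~\ref{thm:density}.

Every rotation of $E(\eps)$ has the form $\{z:\norm{\re(uz)}\le\eps\}$ for a speed $u$, and parallel speeds give the same set. Taking all $b_j=0$, we see that at most $\eps^{-1}(\log\log\eps^{-1})^{1/7}$ rotations leave a set of positive density uncovered. This proves Theorem~\ref{thm:main}.\qed

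\section{Concluding remarks}\label{sec:conclude}

\subsection{The limit of the method}
We have not optimized the exponent $\frac17$. However, the estimate \eqref{eq:moments} is false for some $r$ of order $\log\log k$, as the following example shows.

Choose Gaussian primes $\xi_1,\dots,\xi_t$ above the first $t$ rational primes congruent to $1$ modulo $4$. Let $U$ consist of the $k=2^t$ products of subsets of $\{\xi_j/\overline{\xi_j}:j\le t\}$, and take $n=k$, $\eps=1/k$, and all $b_j=0$. The Gaussian integer $M=\prod_j\overline{\xi_j}$ satisfies $MU\subset\Z[i]$ and $\log|M|=O(\log k\log\log k)$. Every stripe contains the discs of radius $\eps$ about the points of $M\Z[i]$, so
\[ S_r\ge\binom kr\frac{\pi\eps^2}{|M|^2}. \]
For $r=\lceil C\log\log k\rceil$ with $C$ a large constant, this tends to infinity, while $\binom kr(2\eps)^r$ tends to zero. A lower bound much larger than $\eps^{-1}\log\log\eps^{-1}$ would therefore need more than a comparison of these moments with those of independent events.

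\subsection{The true order}
Theorem~\ref{thm:main} answers Problem~\ref{prob:linear}, but it does not determine the order of $N(\eps)$. A heuristic of Manners, reported in \cite{KL}, suggests an upper bound of order $\eps^{-1}\log\eps^{-1}\log\log\eps^{-1}$. The next question is whether $\eps N(\eps)$ is at least a fixed positive power of $\log\eps^{-1}$. In the example above, the lower bound on $S_r$ comes from a set of very small density, so one could try to remove such sets before applying inclusion--exclusion.

\end{document}
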